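\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Init}{\mathcal{I}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\yon}{\mathbf{y}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Type}{\mathrm{Type}}
\newcommand{\Elem}{\mathrm{Elem}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\MPath}{\mathrm{MPath}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\s}[1]{\mathsf{#1}}

\title[A direct proof of homotopy canonicity]{A direct proof of homotopy canonicity for cubical type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cubical type theory, homotopy canonicity, sconing}

\begin{document}

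\begin{abstract}
Coquand, Huber and Sattler showed that in cubical type theory with no equations for filling at type formers, each closed natural number is connected by a path to a numeral.
We give a simpler proof, constructive and under the same hypotheses.
It is again a sconing argument, but its two difficult cases become elementary.
The equivalence in a glue type is handled by a single composition, with no theory of equivalences.
Natural numbers are handled by an ordinary recursion, with no inductive families.
What remains is short enough to be proved in full, the universes of fibrant sets included.
\end{abstract}

\maketitle

\section*{Introduction}

Cubical type theory~\cite{CCHM} gives meaning to the univalence axiom through a filling operation, whose behaviour at each type former is fixed by equations.
With these equations, closed natural numbers evaluate to numerals~\cite{Huber}.
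The equations can be chosen in more than one way, so one would like to know what survives when they are dropped.
The answer is the \emph{homotopy canonicity theorem}, the main result of Coquand, Huber and Sattler~\cite[Section~4]{CHS}: a closed natural number is still connected to a numeral by a path of the theory.
This article gives a simpler proof of that theorem (Theorem~\ref{main}).

We keep the strategy of~\cite{CHS}, which builds on~\cite{Shulman,Coquand}.
To each closed type $A$ one attaches a family $A'$ of fibrant sets over its set $|A|$ of closed terms, and to each closed term $a$ a witness $a' : A'(a)$.
These data form a model, the \emph{sconing}, and initiality provides a witness for every term.
Given universes of fibrant sets, most type formers are routine, and for those we use the same clauses as~\cite{CHS}.
The work lies in glue types and natural numbers, and this is where our proof differs.

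\subsection*{The two difficult cases}

For glue types, one has to understand the maps $T'(t) \to A'(f \cdot t)$ induced by a witnessed equivalence $f$ from $T$ to $A$.
In~\cite[Section~3.2.7]{CHS} they are shown to be equivalences.
That argument switches to bi-invertible maps, both in the theory and in the metalanguage, and proves that $|-|$ preserves equivalences.
It then passes to total spaces and comes back through the theorem on fibrewise equivalences~\cite[Theorem~4.7.7]{UF}.
All of this can be omitted.
Glueing needs only a lifting property of these maps, and one composition extracts that property from the given witness (Lemma~\ref{key}).
We never define equivalences or contractibility in the metalanguage.

For natural numbers, the obvious predicate ``$t$ has a path to a numeral'' does not validate the successor equation of the eliminator.
For this reason,~\cite[Appendix~B]{CHS} develops fibrant indexed inductive sets.
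This takes indexed W-types in presheaves, a proof that they are fibrant, and Swan's identity sets.
At the end, the total space of the predicate is compared with $\NN$ by a homotopy equivalence.
Of these ingredients we retain only Swan's, a path with a mark recording where it is known to be constant.
Our witness for $t$ is a finite chain of marked paths
\[
\s{0} \rightsquigarrow t_0, \qquad \s{S}\,t_0 \rightsquigarrow t_1, \qquad \ldots, \qquad \s{S}\,t_{k-1} \rightsquigarrow t_k = t.
\]
The chains of length $k$ form an iterated dependent sum, so they need no separate proof of fibrancy (Section~\ref{nat}).

We also prove everything that we use about fibrant sets, including the closure properties that~\cite{CHS} quotes from the literature.
This is Section~\ref{presheaves}, which adapts known constructions~\cite{CCHM,OP,LOPS,Swan}.
Section~\ref{identity} extends the proof to identity types.
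We do not treat higher inductive types, nor the second result of~\cite{CHS}, strict canonicity in the presence of the equations.

Bocquet, Kaposi and Sattler~\cite{BKS21,BKS23} have given induction principles that remove the bookkeeping of contexts from sconing proofs, and they note that these apply to~\cite{CHS}.
We borrow their idea of specifying the model on closed data only.
It leaves the two cases above as they were.
Homotopy canonicity for homotopy type theory without an interval is a different statement, for which see~\cite{KS,Bocquet}.

\subsection*{Setting}

As in~\cite{CHS}, the metatheory is constructive set theory with enough Grothendieck universes.
We use neither choice nor excluded middle.

\section{Cubical categories with families}

This section restates the hypotheses and the notion of model of~\cite{CHS}.

\subsection{Internal language of presheaves}

Let $\C$ be a category in the lowest Grothendieck universe.
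We reason in the extensional type theory of presheaves over $\C$ and call its types \emph{sets}.
It has cumulative universes $\U_0 \subseteq \U_1 \subseteq \dots \subseteq \U_\omega$~\cite{HS} and a natural number object $\NN$.
Something defined in the empty context is called \emph{global}, so a global set is a presheaf.

We fix global sets $\II, \FF : \U_0$.
The elements of $\FF$, the \emph{cofibrations}, are identified with certain propositions; logically equivalent cofibrations are equal.
Throughout, we make the assumptions of~\cite[Section~2.2]{CHS}.
\begin{itemize}
\item[(A1)] The interval $\II$ has global elements $0 \neq 1$ and connections $\sqcap, \sqcup$. Thus $i \sqcap 0 = 0 \sqcap i = 0$ and $i \sqcap 1 = 1 \sqcap i = i$, and dually for $\sqcup$.
\item[(A2)] Cofibrations include $i = 0$ and $i = 1$ and are closed under $\vee$ and $\forall (i : \II)$.
\item[(A3)] If $\psi$ is a cofibration and $\varphi$ is a cofibration defined on $\psi$, then $\psi \wedge \varphi$ is a cofibration.
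\item[(A4)] Externally, it is decidable whether an element of $\FF(c)$, for $c$ in $\C$, is $\top$.
\item[(A5)] Externally, $(-)^\II$ has a right adjoint, and hence preserves colimits.
\end{itemize}
Here and below, ``on $\psi$'' means ``assuming $\psi$''.

Let $X_i$, for $i : \II$, be a line of sets.
We write $\Path_{i.X_i}(x, y)$ for the set of $p : \prod_i X_i$ with $p\,0 = x$ and $p\,1 = y$, or $\Path_X(x,y)$ if the line is constant.
An \emph{open box} from $b \in \{0,1\}$ consists of a cofibration $\psi$ and elements $u_i : X_i$ defined on $\psi \vee (i = b)$.
A \emph{filler} is an extension of $u$ to all $i$.
A \emph{lid} is an element of $X_{1-b}$ equal to $u_{1-b}$ on $\psi$.
We write boxes by compatible cases, as in $[\psi \mapsto u_i,\ i = 0 \mapsto x]$.
The condition on $i$ shows the value of $b$, and the disjunction of the other conditions is the cofibration.

\subsection{Models}

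Internally, a \emph{cubical cwf} has a category of contexts with a terminal object $1$, a presheaf $\Type$ on it with cumulative subpresheaves $\Type_n$ of types of \emph{level} $n$, and a presheaf $\Elem$ of elements of types.
Each $A : \Type(\Gamma)$ has a context extension $\Gamma.A$.
Substitutions $\Delta \to \Gamma.A$ correspond naturally to pairs $(\sigma, a)$ with $\sigma : \Hom(\Delta, \Gamma)$ and $a : \Elem(\Delta, A\sigma)$, and $[a]$ abbreviates $(\mathrm{id}, a)$.
There is the following further structure.
All of it is stable under substitution, and $\s{\Pi}$, $\s{\Sigma}$, $\s{Path}$, $\s{Glue}$ preserve levels.
\begin{itemize}
\item \textbf{Dependent products and sums.}
There are types $\s{\Pi}(A,B)$ with abstraction $\s{lam}(b)$ and application $w \cdot a$, and $\s{\Sigma}(A,B)$ with $\s{pair}$, $\s{fst}$, $\s{snd}$. Both satisfy the $\beta$- and $\eta$-laws.
\item \textbf{Universes.}
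There are types $\s{U}_n$ of level $n+1$ with bijections $\s{El} : \Elem(\Gamma, \s{U}_n) \to \Type_n(\Gamma)$.
\item \textbf{Natural numbers.}
There is a type $\s{N}$ of level $0$ with $\s{0}$, $\s{S}$, and an eliminator $\s{rec}(P,z,s,n) : \Elem(\Gamma, P[n])$ for $P : \Type(\Gamma.\s{N})$, where
\[
\s{rec}(P,z,s,\s{0}) = z, \qquad \s{rec}(P,z,s,\s{S}\,n) = s[n, \s{rec}(P,z,s,n)].
\]
\item \textbf{Dependent paths.}
For $A : \II \to \Type(\Gamma)$ and $a_b : \Elem(\Gamma, A_b)$, there is a type $\s{Path}(A,a_0,a_1)$.
Application $w \cdot i$ and abstraction $\langle i \rangle u_i$ form a bijection between its elements and $\Path_{i.\Elem(\Gamma,A_i)}(a_0,a_1)$.
\item \textbf{Filling.}
For $A : \II \to \Type(\Gamma)$, each open box $u$ in $\Elem(\Gamma, A_i)$ has a filler $\s{fill}(A,u)$. No equations relate $\s{fill}$ to the type formers.
\item \textbf{Glue types.}
Take a type $A$, a cofibration $\varphi$, and on $\varphi$ a type $T$ and an element $e$ of $\s{Equiv}(T,A)$.
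There is a type $\s{Glue}(A,\varphi,T,e)$ with an element $\s{unglue}$ of $\s{Glue}(A,\varphi,T,e) \to A$.
On $\varphi$, they equal $T$ and $\s{fst}\,e$.
Given $a$ in $A$ and, on $\varphi$, $t$ in $T$ with $\s{fst}\,e \cdot t = a$, there is a unique element $g = \s{glue}(a,t)$ such that $\s{unglue} \cdot g = a$ and, on $\varphi$, $g = t$.
\end{itemize}
The type of equivalences is that of~\cite{CCHM}. With named variables, it reads
\begin{align*}
\s{Equiv}(T,A) &= \s{\Sigma}(f : T \to A)\ \s{\Pi}(a : A)\ \s{isContr}(\s{Fib}(f,a)), \\
\s{Fib}(f,a) &= \s{\Sigma}(t : T)\ \s{Path}(A, a, f \cdot t), \\
\s{isContr}(B) &= \s{\Sigma}(c : B)\ \s{\Pi}(y : B)\ \s{Path}(B, c, y).
\end{align*}

Global cubical cwfs and strict morphisms form a category, and the theorem is about its initial object $\Init$.
As in~\cite{CHS}, we take $\Init$ as given by the general construction of initial models of algebraic theories.
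Its sets of substitutions and of elements lie in $\U_0$.

\section{Developments in presheaves over \texorpdfstring{$\C$}{C}}
\label{presheaves}

\subsection{Fibrant sets}

A \emph{composition structure} on a family $X : \Gamma \to \U_\omega$ chooses a lid for every $\gamma : \II \to \Gamma$ and every open box in $X(\gamma\,i)$.
Following~\cite{CCHM,LOPS}, let $\V(c)$ be the set of pairs of a map $X : \yon c \to \U_\omega$ and a global composition structure on $X$, where $\yon$ is the Yoneda embedding.
This defines a presheaf $\V$ with a map to $\U_\omega$.
Let $\V_n$ be the preimage of $\U_n$.
It lies in $\U_{n+1}$ because $\C$, $\II$ and $\FF$ are small.

\begin{lem} \label{classify}
Naturally in a presheaf $\Gamma$, maps $\Gamma \to \V$ correspond bijectively to maps $\Gamma \to \U_\omega$ equipped with a global composition structure.
\end{lem}

\begin{proof}
A composition structure on $X$ is a section over $\Gamma^\II$ of the pullback along $X^\II$ of a fixed family over $\U_\omega^\II$.
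The presheaf $\Gamma$ is the colimit of the representables $\yon c$ over it, so by (A5), $\Gamma^\II$ is the colimit of the $(\yon c)^\II$.
A family with composition structure over $\Gamma$ therefore amounts to a compatible choice of one over each $\yon c \to \Gamma$.
This is a map $\Gamma \to \V$.
\end{proof}

Elements of $\V$ are called \emph{fibrant sets}, and we leave the map to $\U_\omega$ implicit.
The lemma, applied to the identity of $\V$, gives a lid $\comp^i\,X_i\,[\ldots]$ for every open box in every line $X : \II \to \V$.
By naturality, the composition structure corresponding to any map $\Gamma \to \V$ is the restriction of $\comp$.
An open box $(\psi, u)$ from $0$ also has the filler
\[
r \ \mapsto\ \comp^i\,X_{i \sqcap r}\,[\psi \vee (r = 0) \vee (i = 0) \mapsto u_{i \sqcap r}],
\]
whose value at $r = 1$ is the lid of $(\psi,u)$ given by $\comp$.
Boxes from $1$ are filled dually.

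To lift a set-forming operation to $\V$, we apply Lemma~\ref{classify} to the presheaf $\Gamma$ of all its inputs.
So it is enough to let the inputs depend on $i : \II$ and to construct a lid for an open box, whose cofibration we always call $\psi$.
We only treat boxes from $0$; for boxes from $1$, exchange the two ends of the variable $i$.
The result is in $\V_n$ whenever its underlying set is in $\U_n$.

\begin{lem} \label{closure}
Fibrant sets are closed under $\sum$, $\prod$ and $\Path$, and include $\NN$.
\end{lem}

\begin{proof}
These are the formulas of~\cite{CCHM,OP}.
For a box $(x_i,y_i)$ in $\sum_{x : X_i} Y_i(x)$, fill $x$ to $\tilde{x}$ and pair $\tilde{x}_1$ with the lid of $y$ in $Y_i(\tilde{x}_i)$.
For a box $f_i$ in $\prod_{x : X_i} Y_i(x)$ and $x : X_1$, fill $[i = 1 \mapsto x]$ to $\tilde{x}$ and send $x$ to the lid of $f_i(\tilde{x}_i)$ in $Y_i(\tilde{x}_i)$.
For a box $p_i$ in $\Path_{j.X_{ij}}(x_i,y_i)$, take
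\[
j \ \mapsto\ \comp^i\,X_{ij}\,[\psi \vee (i = 0) \mapsto p_i\,j,\ j = 0 \mapsto x_i,\ j = 1 \mapsto y_i].
\]
Finally, $(-)^\II$ preserves the coproduct $\NN = \coprod 1$, so every map $\II \to \NN$ is constant.
Hence $u_0$ is a lid for any box $u$ in $\NN$.
\end{proof}

\subsection{Glueing and universes}

A \emph{weak lifting} for $f : T \to A$ is an operation of the following kind.
It takes $a : A$, a cofibration $\psi$, and on $\psi$ an element $t : T$ with $f\,t = a$.
It returns $\bar{t} : T$ and $p : \Path_A(a, f\,\bar{t})$ such that, on $\psi$, we have $\bar{t} = t$ and $p$ is constant.
This is a form of the classical homotopy extension lifting property~\cite{Vogt}, and a special case of the operation $\s{equiv}$ of~\cite{CCHM}.
The next proof is the glueing construction of~\cite{CCHM}, arranged as in~\cite{OP}, with a weak lifting as its only hypothesis on $f$.

\begin{lem} \label{glue}
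Take $A : \V$, a cofibration $\varphi$, and on $\varphi$ a fibrant set $T$ and a map $f : T \to A$ with a weak lifting.
From these we can construct $G = G(A,\varphi,T,f)$ in $\V$, lying in $\V_n$ if $A$ and $T$ do, and $\pi : G \to A$ such that:
\begin{enumerate}
\item on $\varphi$, we have $G = T$ in $\V$ and $\pi = f$;
\item given $a : A$ and, on $\varphi$, $t : T$ with $f\,t = a$, there is a unique $g = \langle a, t \rangle$ in $G$ such that $\pi\,g = a$ and, on $\varphi$, $g = t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be the presheaf of inputs and $\Gamma_\varphi$ the subpresheaf where $\varphi$ holds.
Consider the family over $\Gamma$ of pairs $(a,t)$ as in~(2).
Over $\Gamma_\varphi$, the map $t \mapsto (f\,t, t)$ is an isomorphism from $T$ to this family.
Using (A4), replace the value of the family at each element of $\Gamma_\varphi$ by the value of $T$, and transport the restriction maps along these bijections.
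Call the result $G$, and let $\pi$ correspond to the first projection.
This gives~(2), the bound on size, and~(1) for underlying sets.

Now take a line of inputs and an open box $(\psi, g)$ in $G_i$.
Put $\delta = \forall i.\,\varphi_i$.
On $\delta$, the box lies in the line $T_i$, where it has a filler.
Use this filler to extend $g$ to a box with cofibration $\chi = \psi \vee \delta$, and let
\[
a = \comp^i\,A_i\,[\chi \vee (i = 0) \mapsto \pi\,g_i].
\]
On $\varphi_1$, apply the weak lifting of $f_1$ to $a$, $\chi$, $g_1$.
We get $t : T_1$ and a path $p$ from $a$ to $f_1\,t$, with $t = g_1$ and $p$ constant on $\chi$.
Let
\[
\bar{a} = \comp^j\,A_1\,[\varphi_1 \mapsto p\,j,\ \chi \vee (j = 0) \mapsto a].
\]
On $\varphi_1$ we have $\bar{a} = f_1\,t$, so $\langle \bar{a}, t \rangle$ is defined.
On $\chi$ it equals $g_1$ by~(2), so it is a lid.

Lemma~\ref{classify} now lifts $G$ to $\V$.
A line in $\Gamma_\varphi$ satisfies $\delta$, and then our lid is the one given by $\comp$ in $T_i$.
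By the same lemma, $G$ and $T$ agree as maps $\Gamma_\varphi \to \V$.
\end{proof}

\begin{lem} \label{universe}
The set $\V_n$ is fibrant, and so gives an element of $\V_{n+1}$.
\end{lem}

\begin{proof}
First let $X : \II \to \V$ be a line.
For $t : X_1$, let $\ell(t)$ be the filler of $[i = 1 \mapsto t]$, and put $f\,t = \ell(t)_0$.
We construct a weak lifting for $f : X_1 \to X_0$.
Given $a$, $\chi$ and $t$ with $f\,t = a$ on $\chi$, let $x$ be the filler of $[\chi \mapsto \ell(t)_i,\ i = 0 \mapsto a]$.
Put $\bar{t} = x_1$ and
\[
p\,j = \comp^i\,X_i\,[\chi \vee (j = 0) \vee (i = 1) \mapsto x_i,\ j = 1 \mapsto \ell(\bar{t})_i].
\]
The cases are compatible because $\ell(\bar{t})_1 = x_1$ and, on $\chi$, $\bar{t} = t$ and $x = \ell(t)$.
The path $p$ goes from $a$ to $f\,\bar{t}$ and is constant on $\chi$, as required.

An open box $(\psi, X)$ in $\V_n$ is a whole line on $\psi$.
Thus $G(X_0, \psi, X_1, f)$ is defined, and it is a lid by Lemma~\ref{glue}(1).
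\end{proof}

\subsection{Marked paths}

For $X : \V$ and $x, y : X$, let $\MPath_X(x,y)$ be the set of pairs $(p, \varphi)$ of a path $p$ from $x$ to $y$ and a cofibration $\varphi$ on which $p$ is constant.
Let $\triv : \MPath_X(x,x)$ be the constant path with mark $\top$.
This is Swan's construction~\cite{Swan}, in the form given in~\cite{CCHM,OP}.

\begin{lem} \label{marked}
The set $\MPath_X(x,y)$ is fibrant.
Given fibrant sets $Q(y,w)$ for $y : X$ and $w : \MPath_X(x,y)$, and $q : Q(x,\triv)$, there is a section $J(q)$ of $Q$ with $J(q)(x,\triv) = q$.
\end{lem}

\begin{proof}
For an open box $(p_i, \varphi_i)$, take the lid $\bar{p}$ of $p$ with the mark $\psi \wedge \varphi_1$, a cofibration by (A3).
On $\psi$, this pair is $(p_1, \varphi_1)$.
In particular, $\bar{p}$ is constant on its mark.

Given $w = (p,\varphi)$, let $w_i : \MPath_X(x, p\,i)$ be the path $j \mapsto p(i \sqcap j)$ with mark $\varphi \vee (i = 0)$.
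Then $w_1 = w$, and $(p\,i, w_i) = (x, \triv)$ on $\varphi \vee (i = 0)$.
Put
\[
J(q)(y,w) = \comp^i\,Q(p\,i, w_i)\,[\varphi \vee (i = 0) \mapsto q].
\]
For $w = \triv$ we have $\varphi = \top$, so this is $q$.
\end{proof}

\section{Sconing}

Let $\M$ be a global cubical cwf.
We assume it is \emph{size-compatible}: its sets of substitutions and of elements lie in $\U_\omega$, and $\Elem(\Gamma,A)$ lies in $\U_n$ if $A$ has level $n$.
Write $|\Gamma| = \Hom(1,\Gamma)$ and, for a closed type $A$, $|A| = \Elem(1,A)$.
The operation $\s{fill}$ gives a composition structure on the family $|-|$ over $\Type(1)$.
By Lemma~\ref{classify}, we may regard $|A|$ as a fibrant set.
A \emph{predicate} on $A$ is a map $|A| \to \V$.

\subsection{Contexts, substitutions, types, and elements}
\label{contexts}

The cwf $\M^*$ is defined as follows.
\begin{itemize}
\item A context is a pair of a context $\Gamma$ of $\M$ and $\Gamma' : |\Gamma| \to \U_\omega$.
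Its \emph{environments} are the pairs $\gamma = (\rho,\rho')$ with $\rho : |\Gamma|$ and $\rho' : \Gamma'(\rho)$.
\item A substitution is a substitution $\sigma$ of $\M$ with a map of environments lying over $\rho \mapsto \sigma\rho$.
\item A type is a type $A$ of $\M$ with a predicate $A'_\gamma$ on $A\rho$ for each $\gamma$.
It has level $n$ if $A$ does and each $A'_\gamma$ takes values in $\V_n$.
\item An element of that type is an element $a$ of $A$ with a \emph{witness} $a'_\gamma : A'_\gamma(a\rho)$ for each $\gamma$.
\end{itemize}
Substitutions act on second components by precomposition.
The terminal context has $1'(\rho) = 1$, and context extension has
\[
\textstyle (\Gamma.A)'(\rho,a) = \sum_{\rho' : \Gamma'(\rho)} A'_{(\rho,\rho')}(a).
\]
An environment of the extension is thus an environment $\gamma$ together with $a : |A\rho|$ and $a' : A'_\gamma(a)$, which gives the universal property.

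As in~\cite{BKS23}, it suffices to describe the remaining operations on closed data.
At an environment $\gamma$, a type of $\M^*$ has an \emph{instance}, the closed type $A\rho$ with the predicate $A'_\gamma$.
The instance of an element is a closed element with a witness.
The instance of a type over an extension is a type $B$ over $1.A\rho$ with predicates $B'(a,a')$ on $B[a]$, and likewise for elements and for iterated extensions.

We define each operation of $\M^*$ to be the operation of $\M$ on first components.
Its second component at $\gamma$ is given by a clause below, applied to the instances of the arguments at $\gamma$.
This is well typed because the operations of $\M$ commute with $\rho$.
It is stable under substitution because the instance of a substituted argument at $\gamma$ is the instance of the original argument at the image of $\gamma$.
The other equations can be tested at each environment, so they need only be checked for the clauses.

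\subsection{Type formers and operations}

\subsubsection{Dependent products, sums, and paths}

By Lemma~\ref{closure}, the following are predicates of the required levels:
\begin{align*}
\s{\Pi}(A,B)'(w) &= \textstyle\prod_{a : |A|} \prod_{a' : A'(a)} B'(a,a')(w \cdot a), \\
\s{\Sigma}(A,B)'(w) &= \textstyle\sum_{a' : A'(\s{fst}\,w)} B'(\s{fst}\,w, a')(\s{snd}\,w), \\
\s{Path}(A,a_0,a_1)'(w) &= \Path_{i.A_i'(w \cdot i)}(a_0', a_1').
\end{align*}
The witnesses are
\begin{gather*}
\s{lam}(b)' = b', \qquad (w \cdot a)' = w'(a,a'), \\
\s{pair}(a,b)' = (a',b'), \qquad (\s{fst}\,w)' = w'.1, \qquad (\s{snd}\,w)' = w'.2, \\
(\langle i \rangle u_i)' = (i \mapsto u_i'), \qquad (w \cdot i)' = w'\,i.
\end{gather*}
Their $\beta$-, $\eta$- and endpoint laws are those of functions, pairs and paths in the internal language.

\subsubsection{Universes}

Let $\s{U}_n'(X)$ be the set $|\s{El}\,X| \to \V_n$.
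It is in $\V_{n+1}$ by Lemmas~\ref{closure} and~\ref{universe}.
A witness for $X$ is then exactly a $\V_n$-valued predicate on $\s{El}\,X$, so $(X,X') \mapsto (\s{El}\,X, X')$ is the required bijection.

\subsubsection{Natural numbers}
\label{nat}

Define $N_k : |\s{N}| \to \V_0$ by recursion on $k : \NN$, and then $\s{N}'$:
\begin{align*}
N_0(t) &= \MPath_{|\s{N}|}(\s{0}, t), \\
N_{k+1}(t) &= \textstyle\sum_{m : |\s{N}|} N_k(m) \times \MPath_{|\s{N}|}(\s{S}\,m, t), \\
\s{N}'(t) &= \textstyle\sum_{k : \NN} N_k(t).
\end{align*}
These use only the operations on $\V_0$ from Lemmas~\ref{closure} and~\ref{marked}.
Put $\s{0}' = (0,\triv)$.
For $m' = (k,v)$ in $\s{N}'(m)$, put $(\s{S}\,m)' = \s{S}'(m,m') = (k+1, (m,v,\triv))$.

\begin{lem} \label{induction}
Take fibrant sets $Q(t,t')$ for $t : |\s{N}|$ and $t' : \s{N}'(t)$, an element $q : Q(\s{0},\s{0}')$, and maps $r(m,m') : Q(m,m') \to Q(\s{S}\,m, \s{S}'(m,m'))$.
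Then $Q$ has a section $h$ with
\[
h(\s{0},\s{0}') = q, \qquad h(\s{S}\,m, \s{S}'(m,m')) = r(m,m')(h(m,m')).
\]
\end{lem}

\begin{proof}
Define $h(t,(k,-))$ for all $t$ by recursion on $k$, writing $m' = (k,v)$:
\begin{align*}
h(t,(0,w)) &= J(q)(t,w), \\
h(t,(k+1,(m,v,w))) &= J\bigl(r(m,m')(h(m,m'))\bigr)(t,w).
\end{align*}
In each line, $J$ is taken for the type of the left-hand side as a family in $(t,w)$.
The two equations are the cases $w = \triv$.
\end{proof}

For the eliminator, abbreviate $R\,t = \s{rec}(P,z,s,t)$ and apply the lemma to
\[
Q(t,t') = P'(t,t')(R\,t), \qquad q = z', \qquad r(m,m')(x) = s'(m,m',R\,m,x).
\]
Here $q$ and $r$ have the right types by the equations for $\s{rec}$ in $\M$.
We put $\s{rec}(P,z,s,n)' = h(n,n')$.
The equations for $h$ are the two laws required of this clause.

\subsubsection{Filling operation}

Take a line of types $A_i$ with predicates $A_i'$, and an open box $u$ with witnesses $u'$.
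Since $v = \s{fill}(A,u)$ extends $u$, the witnesses form an open box in the line of fibrant sets $A_i'(v_i)$.
We let $v'$ be its filler.
It extends $u'$, which is the only law to check.

\subsubsection{Glue types}

Let $T$ and $A$ be closed types with predicates, and let $e : |\s{Equiv}(T,A)|$ have a witness $e'$.
Then $f = \s{fst}\,e$ has the witness $f' = e'.1$, which gives maps
\[
f'_t : T'(t) \to A'(f \cdot t) \qquad (t : |T|).
\]

\begin{lem} \label{key}
Each $f'_t$ has a weak lifting.
\end{lem}

\begin{proof}
Put $a = f \cdot t$.
We are given $a' : A'(a)$, a cofibration $\psi$, and on $\psi$ an element $t'$ with $f'_t\,t' = a'$.
Let $B = \s{Fib}(f,a)$, with the predicate $B'$ that the clauses for $\s{\Sigma}$ and $\s{Path}$ build from $f'$ and $a'$.
At the closed term $y = \s{pair}(t, \langle j \rangle a)$ of $B$, these clauses give
\[
\textstyle B'(y) = \sum_{x : T'(t)} \Path_{A'(a)}(a', f'_t\,x).
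\]
On $\psi$, this set has the element $y' = (t', j \mapsto a')$.
Our task is precisely to extend $y'$ to a total element of $B'(y)$.

The term $\s{snd}\,e \cdot a$ of $\s{isContr}(B)$ has the form $\s{pair}(c,h)$.
Its witness $(e'.2)(a,a')$ is a pair $(c',h')$, where $c' : B'(c)$ and, on $\psi$,
\[
h'(y,y') : \Path_{i.B'(h \cdot y \cdot i)}(c', y').
\]
The line $B'(h \cdot y \cdot i)$ and the element $c'$ do not involve $y'$, so they are defined without assuming $\psi$.
The line ends in $B'(y)$, and
\[
\comp^i\,B'(h \cdot y \cdot i)\,[\psi \mapsto h'(y,y')\,i,\ i = 0 \mapsto c']
\]
is the required extension.
\end{proof}

Now let $T$, $T'$, $e$, $e'$ be given only on a cofibration $\varphi$, and let $g$ be a closed term of $\s{Glue}(A,\varphi,T,e)$.
On $\varphi$, we have $g : |T|$ and $\s{unglue} \cdot g = f \cdot g$.
So Lemmas~\ref{glue} and~\ref{key} allow us to define
\begin{gather*}
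\s{Glue}(A,\varphi,T,e)'(g) = G\bigl(A'(\s{unglue} \cdot g),\ \varphi,\ T'(g),\ f'_g\bigr), \\
\s{unglue}'(g,g') = \pi\,g', \qquad \s{glue}(a,t)' = \langle a', t' \rangle.
\end{gather*}
The last clause makes sense because the premise of $\s{glue}$ in $\M^*$ includes $f'_t\,t' = a'$ on $\varphi$.
By Lemma~\ref{glue}, the predicate has the required level.
By part~(1) of that lemma, it equals $T'$ on $\varphi$, and $\s{unglue}' = f'$ there.
Part~(2) gives the equations for $\s{glue}$ and its uniqueness.

\subsection{Main result}

All operations and laws of a cubical cwf have now been covered.
With Section~\ref{contexts}, this proves the following.

\begin{thm}[Sconing] \label{sconing}
Assume \textup{(A1)--(A5)}.
For every size-compatible global cubical cwf $\M$, the structure $\M^*$ is a cubical cwf, and the first projection $\M^* \to \M$ is a morphism. \qed
\end{thm}

\section{Homotopy canonicity}

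\begin{thm}[Homotopy canonicity] \label{main}
Assume \textup{(A1)--(A5)}, and let $\Init$ be the initial cubical cwf.
Internally to presheaves over $\C$, to every $n : \Elem(1,\s{N})$ in $\Init$ we can associate $k : \NN$ and an element of $\Elem(1, \s{Path}(\s{N}, n, \s{S}^k\,\s{0}))$.
\end{thm}

\begin{proof}
Theorem~\ref{sconing} and initiality give a morphism $\Init \to \Init^*$.
Its composite with the projection is the identity, again by initiality.
Since the morphism preserves $1$ and $\s{N}$, it assigns to each $n : |\s{N}|$ a witness $n' : \s{N}'(n)$.

The sets $Q(t,t') = \sum_{k : \NN} \Path_{|\s{N}|}(t, \s{S}^k\,\s{0})$ are fibrant by Lemma~\ref{closure}.
Apply Lemma~\ref{induction} with $q = (0, i \mapsto \s{0})$ and $r(m,m')(k,p) = (k+1, i \mapsto \s{S}(p\,i))$.
If $h(n,n') = (k,p)$, then $\langle i \rangle\, p\,i$ is a closed term of $\s{Path}(\s{N}, n, \s{S}^k\,\s{0})$.
\end{proof}

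\section{Extension to identity types}
\label{identity}

Suppose that cubical cwfs are also required to have level-preserving identity types $\s{Id}(A,x,y)$, with $\s{refl}$ and an eliminator satisfying $\s{J}(P,d,a,a,\s{refl}\,a) = d[a]$.
In~\cite[Section~5.1]{CHS} they are handled by another indexed inductive set.
Marked paths suffice here too.

Let $Z$ be the fibrant set of tuples $(x,x',y,y',p)$, where $x,y : |A|$ have witnesses $x',y'$ and $p : |\s{Id}(A,x,y)|$.
Put $\iota(a,a') = (a,a',a,a',\s{refl}\,a)$ and
\[
\textstyle \s{Id}(A,x,y)'(p) = \sum_{a : |A|} \sum_{a' : A'(a)} \MPath_Z\bigl(\iota(a,a'), (x,x',y,y',p)\bigr),
\]
with $(\s{refl}\,a)' = (a,a',\triv)$.
For fixed $a$ and $a'$, consider the family
\[
Q(z,w) = P'(z,(a,a',w))\bigl(\s{J}(P,d,x,y,p)\bigr), \qquad z = (x,x',y,y',p).
\]
The equation for $\s{J}$ in $\M$ gives $d'(a,a') : Q(\iota(a,a'),\triv)$.
For $p' = (a,a',w)$, we take $J(d'(a,a'))(z,w)$ as the witness of $\s{J}(P,d,x,y,p)$.
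Its equation holds by Lemma~\ref{marked}.
Theorems~\ref{sconing} and~\ref{main} thus hold for the extended theory.

\section*{Conclusion}

Homotopy canonicity needs little from the homotopy theory of fibrant sets: the usual closure properties, glueing along maps with a weak lifting, and marked paths.
In particular, equivalences can stay in the syntax.
A syntactic contraction supplies a total line of fibrant sets even where the witness is only partial, and composing along that line gives what glueing requires.

\end{document}
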